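\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\pend}{\mathrm{pend}}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}
\newcommand{\cupdot}{\mathbin{\dot\cup}}

\title{A PRUNE Rule for the Modal $\mu$-Calculus\\ and for All $\omega$-Regular Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reynolds' tableau for LTL abandons a branch when a label appears for the third time without progress on its eventualities. We show that the principle behind this rule needs neither linear time nor simple eventualities. In every two-player $\omega$-regular game on a finite graph, the winner can avoid ever following a losing idempotent segment with a cycle of the same effect.

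This gives a finite, sound and complete tree-shaped tableau for the full modal $\mu$-calculus, with no restriction on alternation or guardedness. Its labels are sets of subformulas, its branches are built independently, and a repetitive branch is ended by comparing two adjacent segments. For LTL the same theorem gives a rule that subsumes both of Reynolds' pruning rules and can make the tableau exponentially smaller. For Muller games on $n$ vertices it gives a stopping criterion that needs at most $n2^n$ moves, against $3^n$ for that of Fearnley and Zimmermann. We also show that the literal generalisation of PRUNE to games is false.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A tableau for a temporal logic needs a way to stop a branch that keeps repeating itself. For linear time temporal logic, LTL, Reynolds \cite{Rey16} found a very economical one. His PRUNE rule crosses a branch at the third appearance of a label, if the second interval has fulfilled no eventuality that the first had missed. His main theorem is that the resulting tableau is complete, in whatever order formulas are decomposed. Labels are plain sets of formulas, and no branch needs to know about any other.

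The tableau has since been parallelised \cite{MR17}, encoded for SAT solvers \cite{GGMV24}, and extended to past operators \cite{GMR17} and to timed logics \cite{GGMR18}. The last of these papers also gives a simpler completeness proof. In all this work a model is a single path, and each eventuality is either fulfilled or passed on unchanged. Both features are lost in the modal $\mu$-calculus, which contains CTL and, by translation, CTL* \cite{Dam94}. There an obligation can split, merge and be reborn, and two harmless loops can be harmful together. Reynolds' CTL* tableau in \cite{Rey13} meets the latter difficulty with a test on the whole tableau, and it sets aside the pruning of unproductive repetition.

The usual decision procedures for the $\mu$-calculus impose a condition on infinite branches and check it with automata \cite{SE89,NW96,KV05,FL13}. The finite tableaux of Jungteerapanich \cite{Jun09} and Stirling \cite{Sti14} attach sequences of names to formulas, in the manner of Safra's construction. For the \emph{linear time} $\mu$-calculus there is a tableau that inspects repetitions along a branch \cite{BEM96}, and there is a procedure \cite{DHL06} that summarises a segment by the way it connects formulas. Such summaries go back to B\"uchi \cite{Buc62} and are familiar as size-change graphs \cite{LJB01}. We shall use them too.

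The main task of this paper is to prove a pruning theorem for arbitrary $\omega$-regular games (Theorem~\ref{thm:game}). It has three consequences.

\begin{itemize}
\item The full modal $\mu$-calculus has a tableau in Reynolds' style (Theorem~\ref{thm:mu}). Its two rules for repetition are dual to each other. Each looks only at one repeated label and at the summaries of two adjacent segments.
\item Reynolds' completeness theorem remains true under a strictly stronger pruning rule, which can act at the second appearance of a label (Theorem~\ref{thm:ltl}). On some formulas of length $O(n)$ this reduces the tableau from at least $2^n$ nodes to $O(n)$.
\item Every $\omega$-regular game on a finite graph can be stopped at the first repetition of this kind without changing the winner (Corollary~\ref{cor:finite}).
\end{itemize}

The closest earlier work on games concerns Muller conditions. McNaughton \cite{McN00} stopped a play after a factorial number of consecutive segments that visit the same set of vertices. Fearnley and Zimmermann \cite{FZ10} reduced this number to three, which bounds a play on $n$ vertices by $3^n$ moves. We need two segments, the second of them a cycle, and we allow any finite monoid in place of sets of vertices. From \cite{FZ10} we take the idea that a strategy should give itself credit for a suitable suffix of the play so far. Their proof follows Zielonka's algorithm, whereas ours repeatedly reselects the memory state of an arbitrary winning strategy. As far as we know, the theorem for general $\omega$-regular conditions and the resulting tableau are new.

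Section~\ref{sec:synsem} recalls the logic. Sections~\ref{sec:tab} and~\ref{sec:rules} describe the tableau, Section~\ref{sec:motiv} motivates its rules by way of games, and Section~\ref{sec:correct} proves correctness. Section~\ref{sec:ltl} returns to LTL and to Muller games. Section~\ref{sec:examples} gives examples that rule out two natural simplifications.

\section{Syntax and Semantics}
\label{sec:synsem}

Formulas are built from atoms $p$, actions $a$ and variables $Z$:
\[
\alpha ::= \top \mid \bot \mid p \mid \neg p \mid Z \mid \alpha\wedge\alpha \mid \alpha\vee\alpha \mid \dia a\alpha \mid [a]\alpha \mid \mu Z.\alpha \mid \nu Z.\alpha .
\]
Fix a closed formula $\phi$, renamed so that each variable is bound only once. Let $\Sub$ be its set of subformulas and let $n=|\Sub|$. If $Z$ is bound by $\mu Z.\alpha$ or $\nu Z.\alpha$, then $\alpha$ is the \emph{body} of $Z$. We do not assume that variables are guarded by modalities.

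Give each variable a \emph{priority} $\Omega(Z)$, odd for $\mu$ and even for $\nu$, so that $\Omega(Z)\ge\Omega(Y)$ whenever $Z$ is free in the formula binding $Y$. All other formulas have priority $0$. The priorities can be taken from $\{0,\dots,d-1\}$ with $d\le 2n$.

A \emph{structure} consists of a set of states, a binary relation for each action, and a set of true atoms at each state. We define truth by the \emph{evaluation game}. Its positions are pairs $(\sigma,\alpha)$ of a state and a subformula.

\begin{itemize}
\item Verifier picks a disjunct of a disjunction, and Falsifier picks a conjunct of a conjunction.
\item From $(\sigma,\dia a\beta)$ Verifier, and from $(\sigma,[a]\beta)$ Falsifier, moves to some $(\sigma',\beta)$ with $\sigma'$ an $a$-successor of $\sigma$. A player who cannot do so loses.
\item From a variable, or from the formula binding it, play passes to its body.
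\item At $\top$, $\bot$ or a literal, play ends, and Verifier wins iff that formula is true at $\sigma$.
\item Verifier wins an infinite play iff the largest priority seen infinitely often is even.
\end{itemize}

The formula $\phi$ is true at $\sigma$ iff Verifier has a winning strategy from $(\sigma,\phi)$. It is standard that this agrees with the fixpoint semantics, and that the strategy can then be taken to be positional \cite{EJ91}. A formula is \emph{satisfiable} if it is true at some state of some structure.

\section{General Idea of the Tableau}
\label{sec:tab}

A tableau for $\phi$ is a tree in which each node $u$ has a label $\Gamma_u\subseteq\Sub$. The root has label $\{\phi\}$. We write $u<v$ when $u$ is a proper ancestor of $v$. Literals and formulas $\dia a\alpha$ and $[a]\alpha$ are \emph{elementary}.

\emph{Static} rules decompose formulas within one state. They lead either to a cross or to a \emph{poised} node, which is a node that has only elementary formulas and is not crossed by a static rule. The TRANSITION rule then passes to the successor states. A \emph{stage} of a branch starts at the root or just after a TRANSITION, and it runs to the next poised node or to the end of the branch.

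A tableau is \emph{finished} when every leaf is ticked or crossed. A leaf is \emph{successful} if it is ticked. A node expanded by a static rule is successful if some child is, and a node expanded by TRANSITION is successful if all its children are. The tableau is successful if its root is.

Each rule draws \emph{arrows} from the formulas that it uses to the formulas that they produce. Let $u<v$ be consecutive poised nodes of a branch. Consider the chains that begin with an arrow of the TRANSITION from $u$ towards $v$ and continue with zero or more arrows of the stage ending at $v$. The \emph{summary} $h(u,v)$ is the set of triples $(\alpha,i,\beta)$ such that some such chain leads from $\alpha\in\Gamma_u$ to $\beta\in\Gamma_v$ and has largest priority $i$. Summaries are multiplied by
\[
st=\{(\alpha,\max(i,j),\gamma) \mid (\alpha,i,\beta)\in s \text{ and } (\beta,j,\gamma)\in t \text{ for some }\beta\}.
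\]
This makes the subsets of $\Sub\times\{0,\dots,d-1\}\times\Sub$ into a finite monoid $M_\phi$, with identity $\{(\alpha,0,\alpha)\mid\alpha\in\Sub\}$. For arbitrary poised nodes $u<v$, let $h(u,v)$ be the product of the summaries from $u$ down to $v$. A summary is \emph{bad} if it contains a triple $(\alpha,i,\alpha)$ with $i$ odd.

\section{Rules}
\label{sec:rules}

Three static rules cross a node. They take precedence over all other rules.

\medskip
\noindent
\begin{tabular}{ll}
$\bot$-rule: & the label contains $\bot$.\\
CONTRADICTION: & the label contains some $p$ and $\neg p$.\\
CYCLE: & the arrows of this stage contain a closed walk with odd largest priority.
\end{tabular}

\medskip
\noindent
CYCLE is needed only for unguarded formulas. The other static rules consume a formula, called the \emph{pivot}, which may be chosen freely. As in \cite{Rey16}, we write the label of the parent before a slash and the labels of the children after it.

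\medskip
\noindent
\begin{tabular}{ll}
$\top$-rule: & $\{\top\}\cupdot\Delta \;/\; \Delta$.\\
$\wedge$-rule: & $\{\alpha\wedge\beta\}\cupdot\Delta \;/\; \Delta\cup\{\alpha,\beta\}$.\\
$\vee$-rule: & $\{\alpha\vee\beta\}\cupdot\Delta \;/\; (\Delta\cup\{\alpha\} \mid \Delta\cup\{\beta\})$.\\
UNFOLD: & $\{\gamma\}\cupdot\Delta \;/\; \Delta\cup\{\alpha\}$, if $\gamma$ is $\mu Z.\alpha$, $\nu Z.\alpha$ or a variable with body $\alpha$.
\end{tabular}

\medskip
\noindent
Arrows go from the pivot to the formulas that replace it, even if these already belong to $\Delta$. A formula is decomposed at most once per stage. If it is chosen as pivot again in the same stage, it is simply deleted.

The remaining rules apply to a poised node $w$.

\medskip
\noindent
\textbf{[EMPTY]:} If $\Gamma_w$ contains no formula $\dia a\alpha$, then tick $w$.

\medskip
\noindent
For the next two rules, suppose that $u<v<w$ are poised, that $\Gamma_v=\Gamma_w$, and that $s=h(u,v)$ and $t=h(v,w)$ satisfy
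\[
ss=s \qquad\text{and}\qquad st=s .
\]

\noindent
\textbf{[PRUNE]:} If $s$ is bad and $ts\subseteq t$, then cross $w$.

\medskip
\noindent
\textbf{[LOOP]:} If $s$ is not bad and $t\subseteq ts$, then tick $w$.

\medskip
\noindent
\textbf{[TRANSITION]:} If none of these three rules applies, give $w$ one child for each $\dia a\alpha\in\Gamma_w$. Its label is $\{\alpha\}\cup\{\beta\mid [a]\beta\in\Gamma_w\}$. The arrows go from $\dia a\alpha$ to $\alpha$ and from each such $[a]\beta$ to $\beta$.

\medskip
If more than one of EMPTY, PRUNE and LOOP applies, any of them may be used. Nothing is required of the label at $u$. Note that one of PRUNE and LOOP applies whenever $\Gamma_v=\Gamma_w$ and $s=t$ is idempotent.

\begin{theorem}
\label{thm:mu}
Let $\phi$ be any closed formula of the modal $\mu$-calculus. Every branch of a tableau for $\phi$ has length $2^{O((nd)^4)}$. A finished tableau for $\phi$, built in any order, is successful if and only if $\phi$ is satisfiable.
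\end{theorem}

\section{The Motivation for the Rules}
\label{sec:motiv}

In LTL a segment can be summarised by the set of eventualities that stay unfulfilled throughout it, with intersection as the product. The conditions $ss=s$ and $ts\subseteq t$ are then automatic, and $st=s$ is Reynolds' test for lack of progress. With richer summaries the first two conditions have to be stated.

In branching time there is also an opponent, who chooses which successor to inspect. He may need to combine several loops to expose a failure, so we cannot tick a branch at its first harmless loop. Instead we tick it when \emph{he} has stopped making progress. Thus LOOP is PRUNE seen from the other side, and soundness and completeness become two instances of one statement about games. We now formulate that statement.

Let $M$ be a finite monoid with a partial order $\le$ that is preserved by multiplication on either side. Equality is always such an order. Call $W\subseteq M^\omega$ \emph{monotone} if it has the following property. Suppose that two sequences are cut into non-empty finite blocks, with products $x_1,x_2,\dots$ and $y_1,y_2,\dots$ respectively, and that $x_i\le y_i$ for all $i$. Then, if the first sequence is in $W$, so is the second. In particular, replacing blocks by their products does not affect membership of $W$. We write $xs^\omega$ for the sequence $x,s,s,\dots$

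A \emph{game} consists of a monotone set $W$ and a finite directed graph with an initial vertex. Parallel edges are allowed. Each vertex belongs to Eve or to Adam, and each edge has a \emph{colour} in $M$. The owner of the current vertex chooses the next edge, and loses if there is none. Eve wins an infinite play iff its sequence of colours is in $W$.

This covers all $\omega$-regular games on finite graphs. Given a B\"uchi automaton for Eve's plays, colour each edge by the set of transitions $(q,i,q')$ that read it, with $i=1$ if $q'$ is accepting and $i=0$ otherwise, and multiply as in $M_\phi$. The existence of an accepting run is then a monotone condition. Conversely, Ramsey's theorem cuts every sequence into blocks with products $x,e,e,\dots$, and it follows that every monotone set is $\omega$-regular. By the theorem of B\"uchi and Landweber \cite{BL69}, therefore, one of the players has a winning strategy with finite memory.

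For a play with vertices $o_0,o_1,\dots$ and colours $a_1,a_2,\dots$, put $h(p,q)=a_{p+1}\cdots a_q$, so that $h(p,p)=1$. We say that \emph{Eve stalls} at times $u<v<w$ if $o_v=o_w$ and the elements $s=h(u,v)$ and $t=h(v,w)$ satisfy
\begin{equation}
\label{eq:stall}
ss=s,\qquad st=s,\qquad t\le ts,\qquad h(0,v)\,s^\omega\notin W .
\end{equation}
\emph{Adam stalls} if the same holds with the last two conditions replaced by $t\ge ts$ and $h(0,v)\,s^\omega\in W$.

\begin{theorem}
\label{thm:game}
In every game, the winner has a winning strategy under which that player never stalls.
\end{theorem}

\section{Proof of Correctness: Soundness and Completeness}
\label{sec:correct}

We first prove Theorem~\ref{thm:game} and then apply it to the tableau.

\subsection{The winner need not stall}

The complement of $W$ is monotone for the reversed order, so we may assume that Eve is the winner. She will use a finite-memory winning strategy, but before every move she will choose its memory state afresh.

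Let $K$ be the reachable part of the product of the game with such a strategy, and let $k^{\rm in}$ be its initial vertex. Each vertex and edge of the finite graph $K$ lies over a vertex or edge of the game, and edges inherit their colours. We use three properties of $K$.

\begin{itemize}
\item A vertex over one of Eve's vertices has an outgoing edge.
\item A vertex over one of Adam's vertices has an outgoing edge over each of his moves there.
\item The colours of every infinite path from $k^{\rm in}$ form a sequence in $W$.
\end{itemize}

\paragraph{Configurations.}
Write $k\step a k'$ if $K$ has a non-empty path from $k$ to $k'$ whose product is $\le a$. A \emph{configuration} is a tuple $c=(k,x_1,\dots,x_j)$ with $k$ a vertex of $K$, $j\ge0$ and $x_i\in M$. Put
\[
(k,x_1,\dots,x_j)\step a(k',x_1a,\dots,x_ja)\qquad\text{whenever } k\step a k'.
\]
These steps compose: $c\step a c'\step b c''$ implies $c\step{ab}c''$. Let $\rho(c)$ be the number of configurations reachable from $c$ in zero or more steps. Say that $y\in M$ \emph{recurs at} $c$ if $c\step{zy}c$ for some $z\in M$.

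\begin{lemma}
\label{lem:rank}
If $c\step a c'$ then $\rho(c')\le\rho(c)$. If equality holds, then $1$ recurs at $c$, and $ya$ recurs at $c'$ for every $y$ that recurs at $c$.
\end{lemma}

\begin{proof}
Everything reachable from $c'$ is reachable from $c$. If the two sets have the same size, then $c$ is reachable from $c'$. Suppose first that $c'\step r c$ for some $r$. Then $c\step{ar}c$, and $c\step{zy}c$ implies $c'\step{rzya}c'$. Otherwise $c'=c$, and the same holds with $r$ omitted.
\end{proof}

\paragraph{Signatures.}
Given a vertex $k$ of $K$ and a list $y_0,\dots,y_m$ of elements of $M$, define configurations $c_p$ and \emph{flags} $f_p$ as follows. Start with $c_0=(k)$. For $p=0,\dots,m$:
\begin{itemize}
\item if $y_p$ recurs at $c_p$, put $f_p=0$ and obtain $c_{p+1}$ by appending $y_p$ to $c_p$;
\item otherwise put $f_p=1$ and $c_{p+1}=c_p$.
\end{itemize}
The \emph{signature} is the sequence
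\[
\sig(k;y_0,\dots,y_m)=\bigl(\rho(c_0),f_0,\rho(c_1),f_1,\dots,\rho(c_m),f_m,\rho(c_{m+1})\bigr).
\]
Signatures of equal length are compared lexicographically.

\begin{lemma}
\label{lem:sig}
If $k\step a k'$, then $\sig(k';y_0a,\dots,y_ma)\le\sig(k;y_0,\dots,y_m)$. If equality holds, then $1$ recurs at the configuration $c_{m+1}$ of the right-hand side.
\end{lemma}

\begin{proof}
Use primes for the left-hand side. Suppose that the two signatures agree before the entry $\rho(c_p)$. Then their earlier flags agree, so $c_p\step a c'_p$. Lemma~\ref{lem:rank} gives $\rho(c'_p)\le\rho(c_p)$. If these numbers are equal and $p\le m$, the same lemma shows that $f_p=0$ implies $f'_p=0$. So at the first difference, if there is one, the left-hand side is smaller. If there is none, apply Lemma~\ref{lem:rank} to $c_{m+1}\step a c'_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Call $k$ \emph{admissible} at time $i$ of a play if it lies over $o_i$ and some path from $k^{\rm in}$ to $k$, possibly empty, has product exactly $h(0,i)$. For $m\le i$ put
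\[
\Sigma^m_i=\min\{\,\sig(k;h(0,i),\dots,h(m,i)) \mid k\text{ is admissible at time }i\,\}.
\]
Choose an admissible $k_i$ that attains $\Sigma^i_i$. Shortening the list shortens the signature to a prefix, so $k_i$ also attains $\Sigma^m_i$ for every $m\le i$. Eve's strategy is to play, when $o_i$ is hers, the move lying under some edge out of $k_i$.

Whoever owns $o_i$, the move played lies under an edge from $k_i$ to some $k'$, and this $k'$ is admissible at time $i+1$. As $k^{\rm in}$ is admissible at time $0$, admissible vertices always exist and Eve is never stuck. Lemma~\ref{lem:sig} gives
\begin{equation}
\label{eq:mono}
\Sigma^m_{i+1}\;\le\;\sig(k';h(0,i+1),\dots,h(m,i+1))\;\le\;\Sigma^m_i\qquad(m\le i).
\end{equation}

Suppose that Eve stalls at $u<v<w$, with $s$ and $t$ as in \eqref{eq:stall}. Write $c_p,f_p$ for the configurations and flags in the signature of $k_v$ at time $v$. Write $\bar c_p,\bar f_p$ for those of $k_w$ at time $w$. We reach a contradiction in four steps.

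\medskip
\noindent
\emph{Step 1: $\Sigma^u_v=\Sigma^u_w$, and $1$ recurs at $c_{u+1}$.}
For $p\le u$ we have
\begin{equation}
\label{eq:same}
h(p,w)=h(p,u)st=h(p,u)s=h(p,v).
\end{equation}
Since also $o_v=o_w$, the same vertices are admissible at times $v$ and $w$, and $\Sigma^u_v=\Sigma^u_w$. Hence both inequalities in \eqref{eq:mono} are equalities for $m=u$ and $i=v$. By Lemma~\ref{lem:sig}, $1$ recurs at $c_{u+1}$.

\medskip
\noindent
\emph{Step 2: $t$ recurs at $\bar c_{u+1}$.}
Some flag $f_q$ with $u<q\le v$ is $0$. Indeed, if $f_p=1$ for all $u<p<v$, then $c_v=c_{u+1}$, and $h(v,v)=1$ recurs there. Take the least such $q$.

Suppose that $\bar f_p=1$ for all $u<p\le q$. The signatures $\Sigma^v_v$ and $\Sigma^v_w$ share the prefix $\Sigma^u_v=\Sigma^u_w$, and a flag $1$ leaves the configuration unchanged. So they agree until the flag at $q$, where $\bar f_q>f_q$. This contradicts $\Sigma^v_w\le\Sigma^v_v$, which follows from \eqref{eq:mono}.

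So there is a least $p$ with $u<p\le v$ and $\bar f_p=0$. Then $\bar c_p=\bar c_{u+1}$, and $h(p,w)=h(p,v)t$ recurs there. Consequently $t$ recurs there too.

\medskip
\noindent
\emph{Step 3: there is $e\in M$ with $k_w\step e k_w$, $es=e$ and $se=s$.}
By Step 2, choose $z$ with $\bar c_{u+1}\step{zt}\bar c_{u+1}$, and put $e=zts$. Then $es=e$. From $t\le ts$ we get $zt\le e$, so $k_w\step e k_w$.

Let $x$ be any monoid coordinate of $\bar c_{u+1}$. We have $xzt=x$ by the choice of $z$. By \eqref{eq:same}, $x$ has the form $h(p,u)s$, so also $xs=x$. Therefore $xe=x$.

Every coordinate of $\bar c_u$ is a coordinate of $\bar c_{u+1}$, so it follows that $\bar c_u\step e\bar c_u$. As $e=(zt)s$ and $s=h(u,w)$, this says that $h(u,w)$ recurs at $\bar c_u$. By the definition of the signature, $s$ is then itself the last coordinate of $\bar c_{u+1}$. Hence $se=s$.

\medskip
\noindent
\emph{Step 4: the contradiction.}
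Put $x=h(0,v)=h(0,w)=h(0,u)s$, so that $xe=x$. Since $k_w$ is admissible, $K$ has a path from $k^{\rm in}$ to $k_w$ with product $x$. Follow it, and then repeat a cycle with product $\le e$ for ever. Monotonicity gives $xe^\omega\in W$. Now the sequence $x,e,s,e,s,\dots$ can be grouped in two ways:
\[
x,\ es,\ es,\ \dots\;=\;xe^\omega
\qquad\text{and}\qquad
xe,\ se,\ se,\ \dots\;=\;xs^\omega .
\]
So $xs^\omega\in W$, contrary to \eqref{eq:stall}. Thus Eve never stalls.

\medskip
Finally, the strategy is winning. In an infinite play, Ramsey's theorem gives times $i_0<i_1<\cdots$ at the same vertex such that all $h(i_j,i_{j+1})$ equal one idempotent $s$. If Eve lost this play, then $h(0,i_1)s^\omega\notin W$, and she would stall at $i_0<i_1<i_2$.
\end{proof}

\subsection{The tableau as a game}

The game that we use is a version of the standard satisfiability game \cite{SE89,NW96,FL13}. We include the details, as our rules allow unguarded formulas and any order of decomposition.

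A \emph{selection} $\kappa$ picks one disjunct of each disjunction in $\Sub$. It thereby determines all the static arrows. For $\Delta\subseteq\Sub$, let $\Delta^\kappa$ be the set of formulas reachable from $\Delta$ by zero or more of these arrows. Call $\kappa$ \emph{open} for $\Delta$ if $\Delta^\kappa$ contains neither $\bot$, nor a complementary pair of literals, nor a closed walk with odd largest priority.

\begin{lemma}
\label{lem:stage}
A stage has $O(n)$ nodes. Consider a node with label $\Delta$ that begins a stage in a finished tableau. Following an open selection $\kappa$ from this node leads to a poised node, and every poised node ending such a stage is reached in this way. Its label is the elementary part of $\Delta^\kappa$, and the arrows of the stage are the arrows of $\kappa$ within $\Delta^\kappa$.
\end{lemma}

\begin{proof}
A stage starts with at most $n$ formulas and inserts at most $2n$ more, and every step consumes one. Each disjunction is decomposed at most once, so every stage follows some selection $\kappa$. Its labels and arrows stay within $\Delta^\kappa$, so no static rule crosses it if $\kappa$ is open.

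If the stage reaches a poised node, then every non-elementary formula that appeared has been decomposed, and every elementary one remains. So all the formulas and arrows of $\Delta^\kappa$ have appeared. As there was no cross, $\kappa$ is open.
\end{proof}

The game $G_\phi$ is defined as follows. Adam's vertices are the sets $\Gamma$ of elementary formulas in $\Sub$. From $\Gamma$ he picks some $\dia a\alpha\in\Gamma$ and moves to Eve's vertex $(\Gamma,\dia a\alpha)$, by an edge of colour $1$. Let $\Delta$ be the corresponding label given by TRANSITION. Eve picks a selection $\kappa$ that is open for $\Delta$ and moves to the elementary part of $\Delta^\kappa$. The colour of her edge is the summary determined by this TRANSITION and the arrows of $\kappa$. There is also an initial vertex, from which Eve moves in the same way with $\Delta=\{\phi\}$ and colour $1$.

An \emph{odd trace} in a sequence $s_1,s_2,\dots$ from $M_\phi$ is a choice of triples $(\alpha_{j-1},i_j,\alpha_j)\in s_j$, for all sufficiently large $j$, such that $\limsup i_j$ is odd. Let $W$ consist of the sequences with no odd trace, and put $s\le t$ iff $s\supseteq t$. Multiplying out blocks does not affect the existence of an odd trace, and deleting triples cannot create one. So $W$ is monotone.

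\begin{lemma}
\label{lem:bad}
For $x,s\in M_\phi$ with $ss=s$, we have $xs^\omega\notin W$ if and only if $s$ is bad.
\end{lemma}

\begin{proof}
A triple $(\alpha,i,\alpha)\in s$ with $i$ odd can be repeated for ever. Conversely, take an odd trace with $\limsup i_j=i$. Some $\alpha$ occurs in it infinitely often. Between two sufficiently late and distant occurrences of $\alpha$ the largest priority is $i$. So $(\alpha,i,\alpha)$ belongs to a positive power of $s$, which is $s$.
\end{proof}

\begin{lemma}
\label{lem:adequate}
Eve wins $G_\phi$ if and only if $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Suppose that Verifier has a positional winning strategy $\tau$ from $(\sigma_0,\phi)$ in some structure. Eve keeps track of a state $\sigma$, initially $\sigma_0$, such that for every $\alpha$ in the current set $\Delta$ the position $(\sigma,\alpha)$ is reachable under $\tau$. She selects disjuncts as $\tau$ does at $\sigma$. When Adam picks $\dia a\alpha$, she replaces $\sigma$ by the successor that $\tau$ chooses at $(\sigma,\dia a\alpha)$.

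Every arrow is then a move of the evaluation game that is consistent with $\tau$, so her invariant persists. Her selections are open, since otherwise Falsifier could reach $\bot$, a false literal or an odd closed walk. An odd trace would expand into an infinite play that is consistent with $\tau$ and lost by Verifier. So Eve wins.

Conversely, fix a winning strategy for Eve. Take as states the finite plays that follow it and end at a vertex $\Gamma$ of Adam. The true atoms at such a state are those in $\Gamma$. Its $a$-successors are its extensions by a choice of some $\dia a\alpha\in\Gamma$ and Eve's reply. Each state $\sigma$ carries the set $\Delta^\kappa$ from Eve's last move.

Verifier starts from $\phi$ at the state given by Eve's first move. She follows $\kappa$ at disjunctions, and at $\dia a\alpha$ she takes the successor created for that formula. Every position $(\sigma,\alpha)$ that is reached has $\alpha$ in the set carried by $\sigma$. Since the selections are open, she wins all finite plays, and all infinite plays that eventually stay at one state. Any other play follows the arrows along an infinite play of $G_\phi$ won by Eve. That play has no odd trace, so Verifier wins again.
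\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
\emph{Termination.}
We use the following consequence of Theorems 1 and 2 of Jecker \cite{Jec21}. Every sequence of
\[
N=\bigl(2\cdot 2^{4m^2}\bigr)^{(m^2+m+2)/2}
\]
Boolean $m\times m$ matrices has two adjacent non-empty blocks whose products are the same idempotent. For $m=nd$, the monoid $M_\phi$ embeds in these matrices: send $s$ to the relation that takes $(\alpha,i)$ to $(\beta,\max(i,j))$ whenever $(\alpha,j,\beta)\in s$.

So among any $N+1$ poised nodes of a branch with the same label, there are $u<v<w$ such that $h(u,v)=h(v,w)$ is idempotent. Then PRUNE or LOOP applies, and $w$ is a leaf. A branch therefore has at most $2^n(N+1)$ poised nodes, and Lemma~\ref{lem:stage} gives the stated bound.

Now fix a finished tableau. By Lemma~\ref{lem:stage}, a branch down to a poised node determines a play of $G_\phi$, in which the products of colours between poised nodes are the summaries. By Lemma~\ref{lem:bad}, an instance of PRUNE is a stall by Eve, and an instance of LOOP is a stall by Adam.

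\emph{Completeness.}
Let $\phi$ be satisfiable. By Lemma~\ref{lem:adequate} and Theorem~\ref{thm:game}, Eve has a winning strategy that never stalls. Suppose that the root is unsuccessful. We descend through unsuccessful nodes while following her strategy.

Within a stage we follow her selection. This is possible because all children of an unsuccessful static node are unsuccessful. The poised node that we reach is not ticked, being unsuccessful, and PRUNE does not apply to it. So it is expanded by TRANSITION and has an unsuccessful child, which we take as Adam's move. This produces an infinite branch, which is impossible.

\emph{Soundness.}
Let $\phi$ be unsatisfiable. Now Adam has a winning strategy that never stalls. Suppose that the root is successful. We descend through successful nodes while following his strategy.

Within a stage we choose successful children until we reach a poised node. By Lemma~\ref{lem:stage} this is a legal move for Eve. The poised node is not crossed. EMPTY does not apply because Adam is never stuck, and LOOP does not apply because he never stalls. So the node is expanded by TRANSITION, and all its children are successful. We take the child that his strategy prescribes. Again we obtain an infinite branch, which is impossible.
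\end{proof}

\section{Consequences for LTL and for Muller Games}
\label{sec:ltl}

\subsection{A stronger rule for LTL}

In this subsection the tableau and the names of the rules are those of \cite{Rey16}, which we briefly recall. The elementary formulas are the literals and the formulas $X\alpha$ and $\neg X\alpha$. Besides the classical static rules, there are two for until:
\[
\alpha U\beta \;/\; (\{\beta\}\mid\{\alpha,X(\alpha U\beta)\}),
\qquad
\neg(\alpha U\beta)\;/\;(\{\neg\alpha,\neg\beta\}\mid\{\neg\beta,X\neg(\alpha U\beta)\}).
\]
We read $F\alpha$ as $\top U\alpha$ and $G\alpha$ as $\neg F\neg\alpha$. A formula may be decomposed more than once in a stage. A label containing $\bot$, $\neg\top$ or a direct contradiction is crossed, and an empty label is ticked. Any other label consisting of elementary formulas is poised. TRANSITION gives a poised node with label $\Gamma$ a single child, labelled $\{\alpha\mid X\alpha\in\Gamma\}\cup\{\neg\alpha\mid\neg X\alpha\in\Gamma\}$. One tick makes the tableau successful.

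A formula $X(\alpha U\beta)$ is an \emph{$X$-eventuality}. For poised $u\le v$, let $\pend(u,v)$ be the set of $X(\alpha U\beta)\in\Gamma_u$ such that $\beta$ appears at no node $x$ with $u<x\le v$. Such a formula is still present at $v$, and so
\[
\pend(u,w)=\pend(u,v)\cap\pend(v,w)\qquad(u\le v\le w).
\]
Reynolds' rules for poised nodes are tried in the following order, before TRANSITION.
\begin{itemize}
\item LOOP ticks $w$ if some $v<w$ has $\Gamma_v\supseteq\Gamma_w$ and $\pend(v,w)=\emptyset$.
\item PRUNE crosses $w$ if some $u<v<w$ share a label and $\pend(u,v)\subseteq\pend(v,w)$.
\item PRUNE$_0$ crosses $w$ if some $v<w$ has $\Gamma_v=\Gamma_w$ and $\pend(v,w)=\pend(v,v)\ne\emptyset$.
\end{itemize}
His tableaux are finite, and a tick implies satisfiability \cite{Rey16,Rey16b}. We use these two facts, but not his completeness theorem.

Fix a list $E=\{\varepsilon_1,\dots,\varepsilon_r\}$, with $r\ge1$, that includes all the $X$-eventualities that can occur. The \emph{age} of an $X$-eventuality $\varepsilon$ at a poised node $v$ is the number of poised $u<v$ with $\varepsilon\in\pend(u,v)$. The \emph{oldest} at $v$ is the $X$-eventuality in $\Gamma_v$ of greatest age, with ties going to the least index.

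\medskip
\noindent
\textbf{[OLDEST]:} If $v<w$ have the same poised label, this label contains an $X$-eventuality, and the oldest at $v$ belongs to $\pend(v,w)$, then cross $w$.

\medskip
Pursuing one eventuality at a time, in fair order, is a familiar idea from focus games \cite{LS01} and from the calculi of \cite{BL08,GHLN08}. Here it turns out to be an instance of Theorem~\ref{thm:game}.

\begin{theorem}
\label{thm:ltl}
In Reynolds' tableau, replace PRUNE and PRUNE$_0$ by OLDEST.
\begin{enumerate}
\item[(a)] OLDEST applies wherever PRUNE or PRUNE$_0$ would be applied.
\item[(b)] Every tableau is finite, and a finished tableau, built in any order, is successful if and only if its formula is satisfiable.
\item[(c)] There are formulas of length $O(n)$ whose finished tableaux have $O(n)$ nodes under the new rules, and at least $2^n$ nodes under the old ones.
\end{enumerate}
\end{theorem}

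Parts (a) and (b) imply Reynolds' completeness theorem, since any finished tableau of his can be cut back to a finished tableau for the new rules.

\begin{proof}
(a) In both cases there is $u\le v$ with $\emptyset\ne\pend(u,v)\subseteq\pend(v,w)$. For PRUNE the first set is non-empty because LOOP did not tick $v$. The sets $\pend(u,v)$ shrink as $u$ moves up the branch, so every non-empty one contains the oldest at $v$.

(b) By (a), a new tableau is an initial part of an old one and has no additional ticks. This gives finiteness and soundness. For completeness, let $\phi$ be satisfiable.

Let $M$ consist of the subsets of $E$, with intersection as the product and with $x\le y$ iff $x\supseteq y$. Let $W$ consist of the sequences such that no $\varepsilon\in E$ belongs to almost all terms. This set is monotone. For $A\subseteq E$, let $\widehat A$ be the word of length $r$ whose $j$th letter is $E$ if $\varepsilon_j\in A$, and is $E\setminus\{\varepsilon_j\}$ otherwise. Its product is $A$.

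A selection $\kappa$ now picks one alternative for each formula that has a branching rule. Let $\Delta^\kappa$ be the closure of $\Delta$ under the static rules with these choices. Suppose that $\Delta^\kappa$ is satisfiable and that we follow $\kappa$ from a node labelled $\Delta$. Whatever the order of decomposition, no static rule crosses the branch, exactly the formulas of $\Delta^\kappa$ appear, and the elementary ones remain.

We build a game in which Eve owns every vertex. It has an initial vertex, and a vertex for each set $\Gamma$ of elementary formulas that can occur. Let $\Delta$ be the label that TRANSITION produces from $\Gamma$. For each $\kappa$ such that $\Delta^\kappa$ is satisfiable, let $\Gamma'$ be the elementary part of $\Delta^\kappa$ and put
\[
A=\{X(\alpha U\beta)\in\Gamma\mid\beta\notin\Delta^\kappa\},\qquad B=E\cap\Gamma'.
\]
Add a path from $\Gamma$ to $\Gamma'$, through fresh vertices, with colours $\widehat A\,\widehat B$. Do the same at the initial vertex, with $\Delta=\{\phi\}$ and $A=\emptyset$. As $A\subseteq B$, the product along such a path is $A$.

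Eve wins by following a model of $\phi$. At each time she selects, for each true formula, an alternative that is true, and for $\alpha U\beta$ she selects $\beta$ whenever it is true. If $X(\alpha U\beta)$ belonged to almost all colours, then from some time on $\alpha U\beta$ would be true and $\beta$ false, which is impossible.

By Theorem~\ref{thm:game} there is an infinite play in which Eve never stalls. Follow its selections down any finished tableau. We arrive at a leaf $w$, which is either ticked or crossed by OLDEST. Suppose that it is crossed, using the ancestor $v$ with oldest $X$-eventuality $\varepsilon$. The product of the colours from $v$ to $w$ is $t=\pend(v,w)$, and $\varepsilon\in t$.

Now multiply the colours backwards from $v$. Each letter removes at most one element from the product. The last word $\widehat B$ removes the elements outside $\Gamma_v$. The elements of age $j$ are removed by the $(j+1)$th word $\widehat A$ from the end, in decreasing order of index. The earlier words $\widehat B$ remove nothing more. Thus $\varepsilon$ is removed last, and some non-empty segment ending at $v$ has product $s=\{\varepsilon\}$. We have $ss=st=s$, $t\supseteq ts$, and $xs^\omega\notin W$ for every $x$. This is a stall, a contradiction. So $w$ is ticked.

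(c) Put $\eta=\bot Uq$, $\psi_0=\bot$ and $\psi_{i+1}=FX\psi_i$. Let
\[
\Lambda_i=\{q,\ X\eta,\ XGX\eta,\ XF\bot,\ X\psi_i\},
\]
and take the conjunction of $\Lambda_n$. The tableau has a single first poised node, labelled $\Lambda_n$. For $i\ge1$, a TRANSITION from $\Lambda_i$ leads to exactly two next poised nodes, labelled $\Lambda_i$ and $\Lambda_{i-1}$. From $\Lambda_0$ it leads to none. The number of static nodes in between is bounded independently of $n$. LOOP never applies, because $XF\bot$ is never fulfilled.

Under the old rules PRUNE$_0$ never applies, since $X\eta$ is fulfilled at every step, and PRUNE needs three equal labels. So a branch may visit each of $\Lambda_n,\dots,\Lambda_1$ either once or twice. This gives $2^n$ nodes labelled $\Lambda_0$.

Under the new rules, let $v$ be any poised node but the first, with label $\Lambda_i$. There $X\eta$ has age $0$ and $XF\bot$ has positive age, so the oldest is $XF\bot$ or $X\psi_i$. The step from $\Lambda_i$ to itself fulfils neither of these, so it is crossed at once. Only the very first repetition can survive, and the tableau has $O(n)$ nodes.
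\end{proof}

\subsection{Games of finite duration}

In a \emph{Muller game} the winner of an infinite play is determined by the set of vertices that it visits infinitely often.

\begin{corollary}
\label{cor:finite}
Stop a game as soon as a player stalls, and let that player lose. If both stall at once, decide arbitrarily. The resulting game has only finite plays, and it has the same winner as the original. For a Muller game on $n$ vertices, every play has at most $n2^n$ moves.
\end{corollary}

\begin{proof}
One of the players stalls whenever $o_v=o_w$ and $h(u,v)=h(v,w)$ is idempotent. So plays are finite by Ramsey's theorem, and the winner is preserved by Theorem~\ref{thm:game}.

For a Muller game, let $M$ consist of the sets of vertices, with union as the product and equality as the order. Colour each edge by the singleton of its target. After $n2^n$ moves some vertex has been visited $2^n+1$ times, which gives $2^n$ consecutive cycles at that vertex.

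It remains to see that, for $j\ge1$, any sequence of $2^j$ non-empty sets whose union has at most $j$ elements contains two adjacent blocks with equal unions. Either its two halves have the same union, or one half has a union of at most $j-1$ elements. In the second case $j>1$, and we use induction.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{One segment is not enough}

Theorem~\ref{thm:game} fails if a single losing idempotent cycle counts as a stall. For example, let Eve own one vertex with two loops, both of which she must use infinitely often, and summarise a segment by the set of loops that it uses. Her first move is already such a cycle.

The same difficulty for Adam explains why our LOOP rule waits longer than the one for LTL. Put $\chi=\nu V.([a]V\wedge[b]V\wedge[b]N)$ and
\[
\theta=\bigl(\nu Z.(\dia aZ\wedge\dia bZ)\bigr)\wedge\mu N.\nu Y.\bigl([a]Y\wedge[b]Y\wedge[a]\chi\bigr).
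\]
Give $N$ priority $1$ and the other variables priority $0$. The formula is unsatisfiable. Its first conjunct supplies a path with actions $abab\cdots$, and along this path Falsifier can unfold $N$ infinitely often.

There are just two poised labels:
\[
\Gamma=\{\dia aZ,\ \dia bZ,\ [a]Y,\ [b]Y,\ [a]\chi\},
\qquad
\Gamma'=\Gamma\cup\{[a]V,\ [b]V,\ [b]N\}.
\]
The first to appear is $\Gamma$. A $b$-step from $\Gamma$ returns to $\Gamma$, and every other step leads to $\Gamma'$. None of the three one-step loops has an odd trace when it is repeated for ever. So a rule that ticked the first harmless loop would tick every branch.

Our rules cross the branch $abab\cdots$ instead. On that branch the summary of a single step is not idempotent. The summary of any longer segment contains $([a]\chi,1,[a]\chi)$ if it starts with $a$, and $([b]N,1,[b]N)$ if it starts with $b$. So LOOP never applies, and by termination PRUNE eventually does.

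\subsection{The literal generalisation of PRUNE fails}

Reynolds' rule asks for three visits to a label, with the second interval no better than the first. This suggests using $t\le s$ in \eqref{eq:stall} in place of $t\le ts$. For sets of pending eventualities the two versions agree, but in general the substitution is not valid.

\begin{proposition}
\label{prop:literal}
There is a game won by Eve in which Adam can force times $u<v<w$ with $o_u=o_v=o_w$ such that $s=h(u,v)$ and $t=h(v,w)$ satisfy
\[
ss=s,\qquad st=s,\qquad t\le s,\qquad h(0,v)\,s^\omega\notin W .
\]
In particular, the condition $t\le ts$ cannot be dropped from Theorem~\ref{thm:game}.
\end{proposition}

\begin{proof}
Over the alphabet $\{a,b,c,d\}$, call the words $bba$, $cba$ and $dba$ \emph{special}. Let $L$ be the set of infinite words that satisfy at least one of the following:
\begin{enumerate}
\item[(i)] special factors occur infinitely often;
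\item[(ii)] $a$ occurs finitely often, $d$ occurs infinitely often, and almost every $d$ immediately follows $bc$.
\end{enumerate}
This set is $\omega$-regular, and membership does not depend on a finite prefix.

For non-empty words put $y\preceq z$ if $(yr)^\omega\in L$ implies $(zr)^\omega\in L$ for every word $r$. This is the syntactic preorder of $L$; see \cite{PP04}. It is preserved by concatenation, and its equivalence $\equiv$ has finitely many classes. Moreover, if $y_1y_2\cdots\in L$ and $y_i\preceq z_i$ for all $i$, then $z_1z_2\cdots\in L$. To see this, apply Ramsey's theorem to the pairs of images in a finite semigroup recognising $L$. It gives $i\le j$ such that the two infinite words are in $L$ exactly when $(y_i\cdots y_j)^\omega$ and $(z_i\cdots z_j)^\omega$, respectively, are.

We claim that
\[
bc\equiv bcbc,\qquad ab\equiv abab\equiv abcd,\qquad cd\preceq ab .
\]
The first holds because neither word contains $a$ or $d$, and both end in $bc$. For the second, let $y$ be any of the three words. Then $(yr)^\omega$ can only satisfy (i). It does so exactly when $r$ contains a special factor, or begins with $ba$, or ends with $b$ but not with $ab$. This condition does not depend on $y$. For the third, suppose that $(cdr)^\omega\in L$. In case (i), $r$ contains a special factor or begins with $ba$. In case (ii), $r$ contains no $a$ and ends with $b$. Either way $(abr)^\omega\in L$.

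Let $M_0$ be the ordered semigroup of $\equiv$-classes, with a new identity adjoined that is comparable only to itself. Let $M$ be the product of $M_0$ with the subsets of $\{1,2,3\}$, under union and ordered by inclusion. We call $1$, $2$ and $3$ \emph{tokens}. A sequence is in $W$ if all three tokens occur infinitely often, or if its first components spell an infinite word in $L$. By the above, $W$ is well defined and monotone.

Adam owns the initial vertex $P$ and a vertex $Q$, and Eve owns a vertex $R$. There are four edges without tokens:
\[
P\step cQ,\qquad Q\step 1R,\qquad R\step dP,\qquad R\step{bc}Q ,
\]
where $1$ denotes the identity. Adam also has two \emph{detours}, one from $P$ to $Q$ spelling $a$ and one from $Q$ to $P$ spelling $b$. Each passes through an extra vertex, at which Eve emits one token of her choice.

Eve wins by emitting the tokens in rotation and alternating between her two moves at $R$. If Adam takes infinitely many detours, then all three tokens recur. Otherwise the play eventually spells $(cbcd)^\omega$, which is in $L$.

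Now let Adam take the detour $a$, then the detour $b$, then the edge $c$, and then move to $R$. Let $i$ and $j$ be the tokens emitted, in that order.
\begin{itemize}
\item If Eve plays $d$, then $P$ is visited for the third time, with $s=(ab,\{i,j\})$ and $t=(cd,\emptyset)$.
\item If Eve plays $bc$, then $Q$ is visited for the third time, with $s=(bc,\{j\})$ and $t=(bc,\emptyset)$.
\end{itemize}
In both cases the claim gives $ss=st=s$ and $t\le s$. Also $h(0,v)s^\omega\notin W$, because $s$ has at most two tokens and neither $(ab)^\omega$ nor $(bc)^\omega$ is in $L$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

The completeness of Reynolds' PRUNE rule is a special case of a property of all $\omega$-regular games on finite graphs: the winner need never stall. Applied to both players, this property gives a tableau for the full modal $\mu$-calculus that ends repetitive branches by comparing two adjacent segments. One segment would not do, and neither would the literal form of the rule for LTL.

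We make no claim of optimal running time. Our bound on the length of a branch is singly exponential, but its exponent is larger than determinisation would give, and the resulting bound on the whole tree is doubly exponential. The rules can be tested in time polynomial in the formula and the branch, but we have not implemented them. It would be interesting to determine the true length of the longest branch, and to apply Theorem~\ref{thm:game} directly to a tableau for CTL*.

\end{document}
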